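# Two Birds, However Large the Flock: The K-User Gaussian Interference Channel with a Shared Out-of-Band Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relay overhears $K$ interfering Gaussian links and broadcasts one digital message to all $K$ destinations. For two users, each relayed bit is known to be worth up to two bits of sum rate. This paper determines what it is worth for more users. The direct, cross and relay links have one strength exponent each, and the gains are generic. For every $K\ge3$, every relay rate and every relay link strength, the sum generalized degrees of freedom are found exactly throughout the weak interference regime. The same formula holds for a relay with any number of antennas other than $K-1$. The two-for-one gain survives for every $K$, even with a single relay antenna, and it is never exceeded in this regime. It is achieved by aligning the signals on the inverse of the channel matrix, so that the relay can compute a short message that clears the interference at all destinations at once. The converse rests on an entropy inequality for planes in general position. Under very strong interference, a relayed bit is shown to be worth $K$ bits.

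## I. Introduction

In the butterfly network [1], one coded bit serves two destinations, because each combines it with something it already knows. Razaghi, Hong, Zhou, Yu and Caire [2] found the same effect in a noisy channel with interference. They added a relay with a broadcast link of rate $R_0$ to the two-user Gaussian interference channel. For weak interference and $R_0$ below a threshold, they determined the capacity region to within 1.95 bits and identified when the sum rate grows by $2R_0$. A broadcast reaches further listeners at no further cost. What is the same bit worth to $K$ users?

Consider the real channel

$$
Y_k=\Gamma h_{kk}X_k+\Gamma^{\alpha}\sum_{j\ne k}h_{kj}X_j+Z_k\quad(1\le k\le K),\qquad Y_r=\Gamma^{\beta}GX+Z_r . \tag{1}
$$

Here $K\ge2$, $X=(X_1,\dots,X_K)^{\mathsf T}$, and the relay has $L$ antennas, so $G$ is $L\times K$. The noises are independent standard Gaussian variables, and $\alpha,\beta\ge0$. Source $k$ maps an independent uniform message $M_k$ to a codeword of average power at most one. In each channel use, the relay broadcasts one of at most $2^{R_0}$ symbols, chosen from its past observations. Destination $k$ decodes $M_k$ from its own outputs and the relay symbols.

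Set $R_0=\rho\log\Gamma$, with logarithms to base two, and let $C_\Sigma$ be the sum capacity. The sum generalized degrees of freedom (GDoF) are

$$
d_\Sigma=\lim_{\Gamma\to\infty}\frac{C_\Sigma}{\log\Gamma}.
$$

The gains are *generic* if the $h_{kj}$ and the entries of $G$ are algebraically independent over $\mathbb Q$. Almost all gains are generic, and genericity is assumed except in Remark 2. Throughout,

$$
\gamma=(1-\alpha)^+,\qquad \mu=\max\{\alpha,\gamma\},\qquad \kappa=K/\min\{K,L\}.
$$

Two simple arguments suggest opposite answers. Suppose the relay forwards $\sum_jg_jX_j$. Destination $k$ can cancel its interference with this sum if $(h_{kj})_{j\ne k}$ is proportional to $(g_j)_{j\ne k}$. For two users this is automatic. For more users with generic gains it fails at every destination, so the two-for-one gain looks like an accident of $K=2$. On the other hand, if all cross and relay gains are equal, it holds at every destination, and one bit buys $K$.

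The answer for generic gains is two. For example, with one relay antenna, $K\ge3$ and $\alpha\le\beta\le1$, the main theorem gives

$$
d_\Sigma=\min\Big\{K\mu+2\rho,\;\; K\big(1-\tfrac\alpha2\big)+\rho,\;\; K\mu+\tfrac{2K}{K+1}(1-\mu),\;\; K\big(1-\tfrac\alpha2\big)+\tfrac\alpha2\Big\}. \tag{2}
$$

The first two terms are limits of the relay link. The last two are limits of what a single antenna can hear. Theorem 2 covers all $\alpha\le1$, all $\beta$ and $\rho$, and every $L\ne K-1$.

### A. Related Work

The two-user model of [2] was studied further by Zhou and Yu [3], who obtained a constant gap in a weak-relay regime. Other out-of-band relays appear in [4], [5], and in-band relays in [6]–[8]. All of these works treat two users. The bounds $\mu$ and $1-\alpha/2$ without a relay are due to Etkin, Tse and Wang [9]. Jafar and Vishwanath [10] attained them for $K$ users with equal cross gains and $\alpha<1$.

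The alignment sets used here are those of Cadambe and Jafar [11], in the real form of Motahari et al. [12]. Building real inputs from finite algebraic digit sets follows Wu, Shamai and Verdú [13] and Stotz and Bölcskei [14]. Alignment for computing equations at a receiver was introduced by Niesen and Whiting [15].

The closest precedent for the factor two is the generic linear computation broadcast of Yao and Jafar [16]. There, asymptotic alignment lets a server that holds all the data exploit generic linear side information at many users. Alignment on the entries of an inverse matrix appears in the aligned network diagonalization of Shomorony and Avestimehr [17]. The relay in (1) does not hold the data, and may hear only one noisy sum. The new point in the scheme is that the same alignment makes the broadcast message computable from that sum.

The converse uses the potent-relay argument [6] and an entropy inequality of Brascamp–Lieb type [18]. The inequality is proved directly here.

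### B. Organization

Section II introduces the relay strategy, and Section III derives an achievable rate from it. Section IV determines the GDoF under weak interference. Section V compares this with strong interference and with equal gains, and Section VI concludes. The achievability proof and the upper bounds are in the appendices.

## II. Aligned Hash-and-Forward

This section describes the strategy for one noiseless digit. Assume $L\le K$, since a relay with more antennas can ignore some of them.

**Lemma 1.** *Let $\omega_1,\dots,\omega_q$ be algebraically independent reals, $q\ge0$, and let $\epsilon>0$. There are finite sets $\mathcal F\subset\mathcal F'\subset\mathbb Z[\omega_1,\dots,\omega_q]$ with $|\mathcal F|\ge2$ and $|\mathcal F'|\le|\mathcal F|^{1+\epsilon}$ such that every sum of at most $2K$ terms $\pm f$ or $\pm\omega_if$, with each $f\in\mathcal F$, lies in $\mathcal F'$.*

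*Proof.* Let $\mathcal F$ consist of the polynomials of degree less than $n$ in each variable, with integer coefficients of magnitude at most $N$. Define $\mathcal F'$ in the same way with $n+1$ and $2KN$. Then
$$
\frac{\log|\mathcal F'|}{\log|\mathcal F|}=\Big(1+\frac1n\Big)^q\,\frac{\log(4KN+1)}{\log(2N+1)},
$$
which tends to one as $n,N\to\infty$. ∎

Choose reals $\lambda_1,\dots,\lambda_K$ that are algebraically independent jointly with the gains. Let $\bar H$ have off-diagonal entries $h_{kj}$ and diagonal entries $\lambda_k$, and put

$$
T=\bar H^{-1},\qquad F=GT .
$$

The entries of $(T,F)$ generate the same field as those of $(\bar H,G)$, and they are equally many. Hence they too are algebraically independent. Apply Lemma 1 to the entries of $F$ and the *off-diagonal* entries of $T$, and let $\mathbb K$ be the field these generate.

Source $k$ picks $(u_k,v_k)\in\mathcal F^2$ and sends the digit

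$$
t_k=u_k-T_{kk}v_k .
$$

Since $T_{kk}\notin\mathbb K$, the digit determines the pair, and so carries $2\log|\mathcal F|$ bits. The relay is to broadcast the *hash* $w=t+Tv$. Three identities explain this choice:

$$
w_k=u_k+\sum_{j\ne k}T_{kj}v_j\in\mathcal F', \tag{3}
$$

$$
\sum_{j\ne k}h_{kj}t_j=(\bar Hw)_k-\lambda_kt_k-v_k, \tag{4}
$$

$$
Gt=Gw-z,\qquad z=Fv\in(\mathcal F')^L. \tag{5}
$$

By (3), the hash costs about $K\log|\mathcal F|$ bits, half of what the sources send. By (4), once the hash is known, the interference at each destination is a function of that destination's own digit. By (5), the relay sees the hash plus only $L$ aligned terms. The next lemma, with $q=0$, shows that $Gt$ determines $w$. Its general form is needed for several antennas.

**Lemma 2.** *Let $U\subset\mathbb R^L$ be a subspace of dimension $q<L$.*

*(a) The space $\{c\in\mathbb Q^K:Gc\in U\}$ has dimension at most $q$ over $\mathbb Q$.*

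*(b) The space $\Lambda=\{(w,z)\in\mathbb K^K\times\mathbb K^L:Gw-z\in U\}$ has dimension at most $2q$ over $\mathbb K$.*

*Proof.* For (a), let $C$ be a rational matrix with $q+1$ independent columns. A minor of $GC$ of order $q+1$ is a nonzero polynomial in $G$, so $GC$ has rank $q+1$.

For (b), let $\tau=\operatorname{diag}(1/T_{kk})$ and let $T_0$ be the off-diagonal part of $T$. Then
$$
G=F(I+\tau T_0)^{-1}\tau .
$$
This is a rational function of $\tau$ over $\mathbb K$, equal to $F\tau$ to first order at $\tau=0$. Take any $q+1$ elements of $\Lambda$ and form the matrix with columns $Gw-z$. Its minors of order $q+1$ vanish. The diagonal entries of $\tau$ are algebraically independent over $\mathbb K$, so these minors vanish identically in $\tau$.

Setting $\tau=0$ shows that the $z$-parts of $\Lambda$ span at most $q$ dimensions. Now suppose $\Lambda$ contains $q+1$ independent elements with $z=0$. Let $C$ have their $w$-parts as columns, and choose a set $S$ of $q+1$ rows on which $C_S$ is invertible. Put $\tau_{kk}=\epsilon$ for $k\in S$ and $\tau_{kk}=0$ otherwise. Then $GC=\epsilon F_SC_S+O(\epsilon^2)$, where $F_S$ consists of the corresponding columns of $F$. This has rank $q+1$ for small $\epsilon\ne0$, a contradiction. So $\dim\Lambda\le q+q$. ∎

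## III. An Achievable Rate

Each source superposes up to six layers of digits. A layer has *size* $y$ if it carries about $y\log\Gamma$ bits, and *depth* $\ell$ if it is sent with amplitude $\Gamma^{-\ell}$. It places a *load* $y$ at *height* $h$ on a receiver if it leaves about $\Gamma^y$ possibilities to be resolved at amplitude $\Gamma^h$.

| Layer | Size | Depth | Loads at each destination | Relay forwards |
|---|---|---|---|---|
| hashed | $2b$ | $0$ | $2b$ at height $1$ | the hash $w$ |
| decoded | $c$ | $0$ | none | all $K$ digits |
| summed | $s$ | $0$ | $(K-1)s$ at height $\alpha$ | the sum of the digits |
| aligned | $a$ | $0$ | $a$ at height $1$; $a$ at height $\alpha$ | nothing |
| hidden | $a'$ | $\beta$ | $a'$ at height $1-\beta$; $a'$ at height $\alpha-\beta$ | nothing |
| private | $\gamma$ | $\alpha$ | $\gamma$ at height $\gamma$ | nothing |

The hidden layer arrives at the relay at noise level. The private layer does so at the unintended destinations. The room left at each relay antenna for the first four layers is

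$$
r=\begin{cases}\min\{\alpha,\beta\},&\beta\le1,\\ \beta-\gamma,&\beta>1.\end{cases}
$$

**Theorem 1.** *Let $a,a',b,c,s\ge0$, with $b=0$ if $\alpha>1$, $s=0$ if $\alpha\le1$, and $a'=0$ unless $\beta<\alpha\le1$. Suppose that*

$$
K(b+c)+s\le\rho, \tag{6}
$$

$$
a+(1+\kappa)b+\kappa(c+s)\le r, \tag{7}
$$

*and that, for every $h\ge0$,*

$$
\text{the destination loads at heights at most } h\text{ add up to at most } h. \tag{8}
$$

*Then all users can simultaneously achieve the rate $(\gamma+a+a'+2b+c+s-o(1))\log\Gamma$.*

*Proof.* See Appendix A. ∎

## IV. Generalized Degrees of Freedom in the Weak Interference Regime

Let $0\le\alpha\le1$. Define

$$
\nu=\min\Big\{\max\{\gamma,\alpha-\beta\},\,1-\frac{\alpha+\beta}2\Big\},\qquad
\varphi=\begin{cases}\beta+\nu,&\beta<\alpha,\\ \max\{1,\beta\},&\beta\ge\alpha.\end{cases}
$$

For $\beta<\alpha$, the number $\nu$ is the GDoF per user that can be carried below the noise level of the relay.

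**Theorem 2.** *Let $0\le\alpha\le1$ and $L\ne K-1$. For generic gains and all $\beta,\rho\ge0$, the limit $d_\Sigma$ exists and*

$$
d_\Sigma=K\max_{0\le e\le\rho/K}\ \min\Big\{\mu+2e,\;\;1-\frac\alpha2+e,\;\;\frac{1+\max\{\beta,\gamma\}-(\kappa-3)e}{2},\;\;\varphi-(\kappa-1)e\Big\}. \tag{9}
$$

*It is achieved with equal rates for all users.*

**Remark 1.** The variable $e$ is the relay rate put to use, per user. The first two terms measure its benefit. The last two account for the room the sources must leave so that the relay can compute its message. The case $L=1$, $K\ge3$ is included.

*Proof.* The converse is Theorem 4 in Appendix B. For achievability, let $e$ attain the maximum in (9), and let $d$ be the value of the minimum. At $e=0$ the minimum equals $\min\{\mu,1-\alpha/2\}$. Hence $d\ge\gamma$, and $d\ge\nu\ge\gamma$ if $\beta<\alpha$. Put

$$
y=\min\{d-\gamma,\ r-(\kappa-1)e\},\qquad a'=d-\gamma-y .
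$$

If $\beta\ge\alpha$, then $r=\varphi-\gamma$, and the fourth term of (9) gives $y=d-\gamma$ and $a'=0$. If $\beta<\alpha$, that term gives $r-(\kappa-1)e\ge d-\nu\ge0$. So $y\ge0$ and

$$
0\le a'\le\nu-\gamma\le(\alpha-\beta)/2. \tag{10}
$$

Now choose

$$
a=(y-2e)^+,\qquad b=\min\{e,(y-e)^+\},\qquad c=y-a-2b,\qquad s=0 .
$$

These are nonnegative, with $a+b=(y-e)^+$ and $b+c=\min\{y,e\}$. The layer sizes add up to $d$, and (6) holds. The left side of (7) is $y+(\kappa-1)\min\{y,e\}\le r$.

It remains to check (8). We have
$$
a+b+a'=\max\{d-\gamma-e,\,a'\},\qquad \gamma+a+a'=\max\{d-2e,\,\gamma+a'\}.
$$
The first two terms of (9), together with (10), therefore give

$$
\gamma+2(a+a'+b)\le1,\qquad \gamma+a+a'\le\max\{\gamma,\alpha\}. \tag{11}
$$

If $a'>0$, we also have

$$
\gamma+a'\le\max\{\gamma,\alpha-\beta\},\qquad \gamma+2a'\le1-\beta,\qquad \gamma+a+2a'\le\max\{\alpha,1-\beta\}. \tag{12}
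$$

The first two inequalities follow from (10), and so does the third if $a=0$. If $a,a'>0$, then $y=\beta-(\kappa-1)e$, and
$$
\gamma+a+2a'=2d+(\kappa-3)e-\gamma-\beta .
$$
By the third term of (9), this is at most $\max\{\alpha,1-\beta\}$.

The first inequality of (11) is (8) for $h\ge1$. For $h<1$, note that when $a'>0$ the heights satisfy $\alpha-\beta\le\min\{\alpha,1-\beta\}$ and $\gamma\le1-\beta$. So the loads at heights at most $h$, if there are any, have one of the totals
$$
a',\quad a+a',\quad \gamma,\quad \gamma+a',\quad \gamma+a+a',\quad \gamma+2a',\quad \gamma+a+2a' .
$$
By (10)–(12), each total is at most the largest height involved. Theorem 1 now applies. ∎

### A. The Value of a Relayed Bit

The following corollaries keep the hypotheses of Theorem 2.

**Corollary 1.** *If $\beta\ge\alpha$, then*

$$
d_\Sigma=\min\Big\{K\mu+2\rho,\;\;K\big(1-\tfrac\alpha2\big)+\rho,\;\;K\mu+\frac{2K(\varphi-\mu)}{\kappa+1},\;\;K\big(1-\tfrac\alpha2\big)+\frac K\kappa\big(\varphi-1+\tfrac\alpha2\big)\Big\}.
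$$

*Proof.* Here $\mu+\varphi\le1+\max\{\beta,\gamma\}$. So the third term of (9) is at least the average of the first and the fourth, and can be dropped. The first two terms increase in $e$, while the fourth is nonincreasing. They cross it at $e=(\varphi-\mu)/(\kappa+1)$ and $e=(\varphi-1+\alpha/2)/\kappa$, respectively. ∎

Taking $L=1$ and $\beta\le1$ gives (2).

**Corollary 2.** *For all $\rho$, $d_\Sigma(\rho)\le d_\Sigma(0)+2\rho$. Equality holds for all sufficiently small $\rho>0$ if and only if*

$$
0<\alpha<2/3\qquad\text{and}\qquad\beta>(2\alpha-1)^+ . \tag{13}
$$

*Proof.* The bound follows from the first two terms of (9). Under (13), the first term is strictly the smallest at $e=0$, which gives equality for small $\rho$. If $\alpha=0$ or $\alpha\ge2/3$, the second term limits the gain to $\rho$. In the remaining case $\varphi=\mu$, and there is no gain. ∎

Condition (13) involves neither $K$ nor $L$. For instance, take $\alpha=1/2$, $\beta=1$ and one relay antenna. The sum GDoF are $K/2+2\rho$ up to $\rho=K/(2K+2)$, and constant from there on.

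## V. Comparison with Strong Interference and Equal Gains

Under weak interference, the relay message is combined with one piece of side information at each destination, namely its own signal. Very strong interference lets a destination learn the other signals as well, and the value of a relayed bit changes.

**Theorem 3.** *Let the gains be generic and $L\ne K-1$.*

*(a) If $1\le\alpha\le2$ and $\beta\ge1$, then for all $\rho$,*
$$
d_\Sigma=\frac{K\alpha}{2}+\min\Big\{\rho,\ \frac K\kappa\Big(\beta-\frac\alpha2\Big)\Big\}.
$$

*(b) If $\alpha>2$, $\beta>1$ and $\rho\le\min\{(\alpha-2)/(K-1),\,(\beta-1)/\kappa\}$, then $d_\Sigma=K+K\rho$.*

*Proof.* For (a), apply Theorem 1 with $a=\alpha/2$, $c=\min\{\rho/K,(\beta-\alpha/2)/\kappa\}$ and the other parameters zero. The converse is Theorem 4.

For (b), use $a=1$ and $s=\rho$. The converse is the single-user bound $R_k\le\log\Gamma+R_0+O(1)$, obtained by revealing the other messages to destination $k$. ∎

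Thus, for $\beta>1$, the first relayed bits are each worth two bits when $0<\alpha<2/3$, one bit when $2/3\le\alpha\le2$, and $K$ bits when $\alpha>2$.

**Remark 2.** Genericity cannot be dropped from Corollary 2. Let $L=1$, let all cross and relay gains equal one, and let the direct gains be nonzero. Take $0<\alpha\le1/2$ and $\alpha\le\beta\le1$. Use the private layer and one layer of integer digits, of size $\min\{\rho,\alpha\}$ and depth zero. The relay decodes and forwards the sum of these digits. Each destination subtracts it and is left with only its own digit, at height one.

The argument of Appendix A then gives $1-\alpha+\min\{\rho,\alpha\}$ per user. Without the relay, the two-user bound of [9] limits the average to $1-\alpha$. The equal-gain model therefore overstates the generic value of the first relayed bits by a factor $K/2$.

## VI. Concluding Remarks

Under weak interference with generic gains, a shared relay bit is worth at most two bits of sum rate, in the GDoF sense. Adding users does not destroy this gain. One relay antenna suffices to obtain it, provided the sources align on the inverse of the channel matrix. Formula (9) gives the full trade-off between relay rate and sum rate, including the point at which the relay has nothing more to offer.

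Several cases are not settled here. When $L=K-1$, Theorem 1 and the first two upper bounds in (9) remain valid, but the last two upper bounds are not established. The full trade-off is also not determined for $1<\alpha<2$ with $\beta<1$, or for $\alpha>2$ beyond the range in Theorem 3. Finally, the achievable rates are tight to within $o(\log\Gamma)$, and no constant gap is claimed.

## Appendix A. Proof of Theorem 1

Assume $L\le K$ and fix $\delta\in(0,1)$. Constants may depend on $\delta$ and the channel parameters, but not on $\Gamma$.

*Digits.* Apply Lemma 1 with $\epsilon=\delta/2$ to obtain sets $\mathcal F,\mathcal F'$ for each layer:

- The hashed layer uses the digits of Section II.
- The aligned, hidden and private layers use digits in $\mathcal F$, with the cross gains and the entries of $G$ as generators.
- The decoded and summed layers use digits in $\mathcal F$ with no generators, so these digits are integers.

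A layer with parameter $y\in\{b,c,s,a,a',\gamma\}$ has $N=\lfloor(1-\delta)y\log\Gamma/\log|\mathcal F|\rfloor$ digit positions. Hence

$$
|\mathcal F|^N\ge\Gamma^{(1-\delta)y}/|\mathcal F|,\qquad |\mathcal F'|^N\le\Gamma^{(1-\delta/2)y}. \tag{14}
$$

*Transmission.* Let $t_{k,i}$ be the digit of source $k$ in position $i$, and let $\ell_i$ be the depth of that position. Source $k$ sends

$$
X_k=\frac1{C\log\Gamma}\sum_i\theta_i\Gamma^{-\ell_i}t_{k,i},
$$

where $C$ is large enough that $|X_k|\le1$. The weights $\theta_i$ are common to all sources. They are drawn independently and uniformly from $[0,1]$ and then fixed.

Every receiver multiplies its observation by $C\log\Gamma$. Its noise, including the layers it ignores, will then be $O(\log\Gamma)$ in probability. A minimum distance of $\eta=(\log\Gamma)^2$ therefore gives vanishing symbol error probability.

For vectors $\Delta_i$ and any $q$ linearly independent ones among them,

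$$
\Pr\Big\{\Big\|\sum_i\theta_i\Delta_i\Big\|\le\eta\Big\}\le\frac{(2\eta)^q}{\operatorname{vol}_q(\Delta_{i_1},\dots,\Delta_{i_q})}. \tag{15}
$$

To see this, condition on the other weights and project onto the span of the chosen vectors. The projected sum is uniform on a parallelepiped of that volume.

*Decoding at the relay.* Write $t_i=(t_{1,i},\dots,t_{K,i})^{\mathsf T}$. Let $U\subset\mathbb R^L$ be a subspace of dimension $q$. The number of differences between two values of $Gt_i$ that lie in $U$ is at most

- $|\mathcal F'|^q$ for an aligned or private position,
- $|\mathcal F'|^{\kappa q}$ for a decoded or summed position,
- $|\mathcal F'|^{(1+\kappa)q}$ for a hashed position.

Indeed, a $D$-dimensional subspace of a coordinate space contains at most $|\mathcal F'|^D$ points with all coordinates in $\mathcal F'$. In the first case, the differences lie in $(\mathcal F')^L$. In the second, they equal $Gc$ with $c\in(\mathcal F')^K$. In the third, they equal $Gw-z$ with $(w,z)\in(\mathcal F')^{K+L}$. The last two counts are immediate for $q=L$. For $q<L$, they follow from Lemma 2 and $\kappa\ge1$.

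Call the hashed, decoded, summed and aligned layers the *upper* layers. By (7) and (14), at most $\Gamma^{(1-\delta/2)qr}$ upper difference strings have all their entries in $U$. The subspaces spanned by differences, and the volumes of their bases, belong to finite lists that do not depend on $\Gamma$.

If $\beta\le1$, divide the observation by $\Gamma^{\beta-r}$. The upper layers are then at height $r$, and the other layers are at or below noise level. If $r=0$, there are no upper positions and nothing needs to be decoded. Otherwise, by (15), a difference string spanning $q\ge1$ dimensions violates the minimum distance with probability $O(\eta^q\Gamma^{-qr})$. The union bound tends to zero.

If $\beta>1$, there is no hidden layer. The relay also resolves the vectors $Gt_i$ of the private layer, if that layer is present. Suppose the upper differences span $q_1$ dimensions and all differences together span $q_2\ge1$. For each such pair of spans, there are at most
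$$
\Gamma^{(1-\delta/2)(q_1r+q_2\gamma)}
$$
difference strings. By (15), each violates the minimum distance with probability $O(\eta^{q_2}\Gamma^{-E})$, where $E=q_1\beta+(q_2-q_1)(\beta-\alpha)$. We have $r+\gamma=\beta$, and $\gamma<\beta-\alpha$ whenever the private layer is present. Hence $q_1r+q_2\gamma\le E$ and $E>0$. Again the union bound tends to zero.

The relay thus recovers $Gt_i$ in every upper position. By Lemma 2 with $q=0$, this determines the hashes and all digits of the decoded and summed layers. In the next channel use, the relay sends the items listed in the table. By (6) and (14), they take at most $2^{R_0}$ values.

*Decoding at destination $k$.* The destination subtracts everything it knows from the relay, and treats the other users' private layers as noise. What remains is $\sum_i\theta_i\xi_i$ plus noise. We list the possible $\xi_i$, omitting the position index.

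1. *Hashed.* By (4), $\xi=(\Gamma h_{kk}-\Gamma^\alpha\lambda_k)t_k-\Gamma^\alpha v_k$. There are at most $|\mathcal F'|^2$ differences. Distinct pairs $(u_k,v_k)$ give distinct $t_k$, so their values of $\xi$ differ by order $\Gamma$. For $\alpha=1$, this uses the transcendence of $h_{kk}$ over the field generated by $\bar H$ and $G$.

2. *Aligned or hidden, at depth $\ell$.* Here $\xi=\Gamma^{1-\ell}h_{kk}t_k+\Gamma^{\alpha-\ell}J$, where $J=\sum_{j\ne k}h_{kj}t_j$. The differences of $t_k$ and of $J$ both lie in $\mathcal F'$. If they are not both zero, the difference of $\xi$ has the order of the larger nonzero term. For $\alpha=1$, the transcendence of $h_{kk}$ again prevents cancellation.

3. *Summed.* Here $\xi=\sum_{j\ne k}(\Gamma^\alpha h_{kj}-\Gamma h_{kk})t_j$. There are at most $|\mathcal F'|^{K-1}$ differences. Since $\alpha>1$ and the $h_{kj}$ are rationally independent, distinct tuples $(t_j)_{j\ne k}$ give values that differ by order $\Gamma^\alpha$. Together with the relayed sum, they determine $t_k$.

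4. *Private.* Here $\xi=\Gamma^\gamma h_{kk}t_k$, and the differences of $t_k$ lie in $\mathcal F'$.

In each case, $\xi$ and the relay message determine the destination's own digit when $\Gamma$ is large. The largest entry of a nonzero difference string has order $\Gamma^h$, where $h>0$ is one of the heights in the table. By (8) and (14), there are at most $\Gamma^{(1-\delta/2)h}$ such strings. By (15) with $q=1$, each violates the minimum distance with probability $O(\eta\Gamma^{-h})$. The union bound over the finitely many heights tends to zero.

*Rates.* For all large $\Gamma$, some choice of weights therefore works at the relay and at all destinations. Fix it, and let each source use a random code with independent uniform digits. Averaged over the other codebooks, user $k$ has a memoryless channel from its digit string to $Y_k$ and the corresponding relay symbol. The symbol error probability tends to zero. By Fano's inequality and (14), the mutual information is at least
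$$
(1-\delta-o(1))\,(\gamma+a+a'+2b+c+s)\log\Gamma .
$$
The channel coding theorem gives these rates simultaneously. Letting $\delta\to0$ completes the proof. ∎

## Appendix B. Upper Bounds

**Theorem 4.** *Let the gains be generic and $L\ne K-1$. For $\alpha\le1$, $C_\Sigma/\log\Gamma$ is at most the right side of (9) plus $O(1/\log\Gamma)$. For $\alpha\ge1$, it is at most*

$$
K\max_{0\le e\le\rho/K}\min\Big\{\frac\alpha2+e,\ \max\{1,\beta\}-(\kappa-1)e\Big\}+O(1/\log\Gamma).
$$

Consider a reliable code of block length $n$. All signals below are sequences of length $n$. Let $M=(M_1,\dots,M_K)$, let $W$ be the sequence of relay symbols, and write

$$
J_k=\sum_{j\ne k}h_{kj}X_j,\qquad \bar Y_k=\lfloor\Gamma h_{kk}X_k+\Gamma^\alpha J_k\rfloor,\qquad [\xi]_\ell=\lfloor\Gamma^\ell\xi\rfloor ,
$$

with floors taken entrywise. Let $\mathsf H$ denote entropy divided by $n\log\Gamma$. The relations $\lesssim$, $\gtrsim$ and $\approx$ hold up to $O(1/\log\Gamma)$, uniformly over codes, and a term that vanishes as $n\to\infty$. Define

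$$
d=\frac1K\mathsf H(M),\qquad x_\ell=\frac1K\mathsf H([X]_\ell)=\frac1K\sum_k\mathsf H([X_k]_\ell).
$$

We repeatedly use the maximum entropy bound in the following form. If an integer sequence is predicted from $\Omega$ with average squared error $O(\Gamma^{2y})$, $y\ge0$, then its normalized entropy given $\Omega$ is $\lesssim y$. In particular, $x_\ell\lesssim\ell$, and $\mathsf H([A\xi]_{\ell'}\mid[\xi]_\ell)\approx0$ for a fixed matrix $A$ and $\ell'\le\ell$.

**Lemma 3.** *Let $\Omega$ be a discrete random variable and let $\ell\ge0$. Let $m=K$; or let $m=K-L\ge2$ and assume $\mathsf H([GX]_\ell\mid\Omega)\approx0$. Then*

$$
\sum_k\mathsf H([X_k]_\ell\mid\Omega)\gtrsim\frac Km\,\mathsf H([X]_\ell\mid\Omega), \tag{16}
$$

$$
\sum_k\mathsf H([X_k]_\ell,[J_k]_\ell\mid\Omega)\gtrsim\frac{2K}m\,\mathsf H([X]_\ell\mid\Omega). \tag{17}
$$

*Proof.* For a subspace $P$ of row vectors, put $f(P)=\mathsf H([BX]_\ell\mid\Omega)$, where the rows of $B$ form a basis of $P$. Up to $\approx$, this does not depend on the basis and is monotone in $P$. Extending a basis of $P\cap P'$ to bases of $P$ and $P'$ gives

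$$
f(P)+f(P')\gtrsim f(P+P')+f(P\cap P'). \tag{18}
$$

Only finitely many fixed subspaces will be used, so the constants are uniform.

Let $P_0=0$ if $m=K$, and otherwise let $P_0$ be the row space of $G$. Then $f(P_0)\approx0$. Write $X_k=\mathbf e_kX$ and $J_k=\mathbf j_kX$, and let $P_k=P_0+\operatorname{span}(\mathbf e_k,\mathbf j_k)$.

Fix any $m$ users and label them $1,\dots,m$. Their vectors $\mathbf e_k$, together with $P_0$, span $\mathbb R^K$. Averaging over the choice of users proves (16). For (17), it suffices in the same way to show

$$
\sum_{k=1}^mf(P_k)\gtrsim2f(\mathbb R^K). \tag{19}
$$

Each spanning condition below says that a rational function of the gains, with rational coefficients, is nonzero. By genericity, it suffices to verify it at one point. When $m<K$, take the rows of $G$ at that point to be $\mathbf e_{m+1},\dots,\mathbf e_K$. Indices of the chosen users are read modulo $m$.

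Suppose $m=2q$. Then $P_1,\dots,P_q$ span $\mathbb R^K$, and so do $P_{q+1},\dots,P_{2q}$, as the point $\mathbf j_k=\mathbf e_{k+q}$ shows. This proves (19).

Suppose $m=2q+1$. Then $V=P_1+\dots+P_q$ is a hyperplane that does not contain $\mathbf e_{q+1}$. Moreover, $V\cap P_{q+1}$ and $P_{q+2},\dots,P_m$ span $\mathbb R^K$. Both claims hold at the point $\mathbf j_k=\mathbf e_{k+q+1}$, where $V\cap P_{q+1}=P_0+\operatorname{span}(\mathbf e_1)$. By (18),

$$
\sum_{k\le q+1}f(P_k)\gtrsim f(\mathbb R^K)+f(V\cap P_{q+1}),\qquad
f(V\cap P_{q+1})+\sum_{k=q+2}^{m}f(P_k)\gtrsim f(\mathbb R^K).
$$

Adding these proves (19). ∎

*Proof of Theorem 4.*

**Step 1: Helpers.** Call $\Omega$ a *helper* if $\mathsf H(M_k\mid\bar Y_k,\Omega)\approx0$ for every $k$. We show that $W$, $[GX]_\beta$ and $[X]_\beta$ are helpers.

The difference $Y_k-\bar Y_k$ is $Z_k$ plus a bounded term, and $Z_k$ is independent of $(M,W)$. With $h$ denoting differential entropy,
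$$
I(M_k;Y_k\mid\bar Y_k,W)\le h(Y_k-\bar Y_k)-h(Z_k)=O(n).
$$
With Fano's inequality, this shows that $W$ is a helper. The same argument applied to $(Y_k,Y_r)$ shows that $[GX]_\beta$ is a helper, because $W$ is a function of $Y_r$. Finally, $\mathsf H([GX]_\beta\mid[X]_\beta)\approx0$.

For a helper $\Omega$, define

$$
S=\sum_k\mathsf H([X_k]_\alpha,[J_k]_\alpha\mid\Omega),\qquad D=\sum_k\mathsf H(M_k\mid[X]_\alpha,\Omega).
$$

Up to negligible entropy, $(\bar Y_k,\Omega)$ determines $M_k$, and then $[J_k]_\alpha$. Also, $\mathsf H(\bar Y_k\mid[X]_\alpha)\lesssim\gamma$. The chain rule therefore gives

$$
S+D\lesssim\sum_k\mathsf H(\bar Y_k\mid\Omega),\qquad D\lesssim K\gamma. \tag{20}
$$

**Step 2: Two lower bounds.** We claim that

$$
S\gtrsim2K(x_\alpha-e),\qquad \frac S2+D\gtrsim K(d-e) \tag{21}
$$

in each of the following cases:

- (i) $\Omega=W$ and $e=\rho/K$.
- (ii) $L\le K-2$, $\Omega=[GX]_\beta$ and $e=(\beta-x_\beta)^+/(\kappa-1)$.

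In case (i), (17) with $m=K$ gives $S\gtrsim2\mathsf H([X]_\alpha\mid W)$. This is at least $2(Kx_\alpha-\rho)$. It also gives $S/2+D\gtrsim\mathsf H(M\mid W)\ge Kd-\rho$.

In case (ii), let $m=K-L$, so that $me\approx L(\beta-x_\beta)$. Since $\mathsf H(\Omega)\lesssim L\beta$,

$$
\mathsf H([X]_\beta\mid\Omega)\gtrsim Kx_\beta-L\beta\approx m(x_\beta-e). \tag{22}
$$

First suppose $\beta\le\alpha$. Split each term of $S$ at depth $\beta$, and condition the finer part on $[X]_\beta$. Using both forms of (17),

$$
\begin{aligned}
S&\gtrsim\sum_k\mathsf H([X_k]_\beta,[J_k]_\beta\mid\Omega)+\sum_k\mathsf H([X_k]_\alpha,[J_k]_\alpha\mid[X]_\beta)\\
&\gtrsim2K(x_\beta-e)+2K(x_\alpha-x_\beta).
\end{aligned}
$$

In this case $D\approx K(d-x_\alpha)$, and (21) follows.

Now suppose $\beta>\alpha$. Put $A=\mathsf H([X]_\alpha\mid\Omega)$ and $B=\mathsf H([X]_\beta\mid[X]_\alpha,\Omega)$. Any $L$ columns of $G$ are independent. So, once the other $K-L$ messages are known, $\Omega$ determines the remaining $L$ inputs to depth $\beta$, up to negligible entropy. Averaging over the choice of these $L$ users gives $\mathsf H(\Omega\mid[X]_\alpha)\gtrsim L(x_\beta-x_\alpha)$. Therefore

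$$
A\gtrsim Kx_\alpha-L\beta+L(x_\beta-x_\alpha)\approx m(x_\alpha-e).
$$

By (17), $S\gtrsim(2K/m)A$, which proves the first part of (21). Next, split each term of $D$ at depth $\beta$, and apply (16) with conditioning $([X]_\alpha,\Omega)$. This gives
$$
D\gtrsim\frac Km B+K(d-x_\beta).
$$
Since $A+B\approx\mathsf H([X]_\beta\mid\Omega)$, the second part of (21) follows from (22).

**Step 3: The benefit of the relay.** From (21) and $D\lesssim K\gamma$,

$$
S+D\gtrsim K(x_\alpha+d-2e),\qquad S+D\gtrsim K(2d-\gamma-2e). \tag{23}
$$

For any $\ell\ge0$, predicting $\bar Y_k$ from $[X_k]_\ell$ in (20) gives

$$
S+D\lesssim K\big(x_\ell+\max\{1-\ell,\alpha\}\big).
$$

Use $\ell=\alpha$ with the first bound in (23). Use $\ell=0$ and $\ell=\beta$ with the second. We obtain

$$
d\lesssim\mu+2e,\qquad 2d\lesssim\gamma+\max\{1,\alpha\}+2e,\qquad 2d\lesssim\gamma+x_\beta+\max\{1-\beta,\alpha\}+2e. \tag{24}
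$$

If $L\le K-2$, these hold for both values of $e$ in Step 2, and we let $e$ be the smaller value. If $L\ge K$, we let $e=\rho/K$ and recall that $\kappa=1$. In either case $0\le e\le\rho/K$, (24) holds, and

$$
x_\beta\lesssim\beta-(\kappa-1)e. \tag{25}
$$

**Step 4: Information below the relay's noise level.** Use the helper $[X]_\beta$ and reveal the other messages to destination $k$. This gives $\mathsf H(M_k\mid[X_k]_\beta)\lesssim(1-\beta)^+$, and hence

$$
d-x_\beta\lesssim(1-\beta)^+. \tag{26}
$$

When $\beta<\alpha\le1$, a stronger bound holds. For $\Omega=[X]_\beta$, (17) gives $S\gtrsim2K(x_\alpha-x_\beta)$, while $D\approx K(d-x_\alpha)\lesssim K\gamma$. In (20), predict $\bar Y_k$ either from $\Omega$ alone or from $([X_k]_\alpha,\Omega)$. The two choices give

$$
x_\alpha+d-2x_\beta\lesssim1-\beta,\qquad x_\alpha+d-2x_\beta\lesssim x_\alpha-x_\beta+\max\{\gamma,\alpha-\beta\}.
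$$

Add $d-x_\alpha\lesssim\gamma$ to the first inequality. Together, the two then give

$$
d-x_\beta\lesssim\nu. \tag{27}
$$

**Step 5: Conclusion.** Let $\alpha\le1$. The first two inequalities of (24) are the first two terms of (9). The third, combined with (25), is the third term. Combining (25) with (26) or (27) gives $d\lesssim\varphi-(\kappa-1)e$.

For $\alpha\ge1$, the second inequality of (24) reads $d\lesssim\alpha/2+e$. Also, (25) and (26) give $d\lesssim\max\{1,\beta\}-(\kappa-1)e$.

Maximizing over $e$ and letting $n\to\infty$ proves the theorem. ∎
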